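\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}

\title{A short proof of the square formula for Weyl elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short uniform proof of Voronetsky's formula
\( w^2 = \alpha^\vee(-1) \) for Weyl elements of isotropic reductive
groups over arbitrary commutative rings. It uses neither the
classification of Tits indices nor explicit models of the groups.
\end{abstract}

\section{Introduction}

We fix a non-zero commutative unital ring \( K \) and an irreducible
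root system \( \Phi \), possibly of type \( \mathsf{BC}_\ell \). Its
Cartan integers and reflections are written as
\[
  n(\beta, \alpha) = 2 (\alpha \cdot \beta) / (\alpha \cdot \alpha),
  \qquad
  s_\alpha(\beta) = \beta - n(\beta, \alpha)\, \alpha.
\]
Let \( G \) be an isotropic reductive group scheme over \( K \) with
root subgroups \( U_\alpha \), \( \alpha \in \Phi \), see
\S\ref{setting}. By an \textit{\( \alpha \)-Weyl element} we mean
\( w \in U_\alpha(K)\, U_{-\alpha}(K)\, U_\alpha(K) \) such that
\[
  \up{w}{U_\beta(K)} = U_{s_\alpha(\beta)}(K)
  \quad \text{for all } \beta \in \Phi,
\]
where \( \up{g}{h} = g h g^{-1} \). This condition involves only
\( K \)-points, so it is not clear in advance that \( w \) normalizes
any torus or remains a Weyl element after an extension of scalars.

The \textit{square formula} says that \( w^2 = \alpha^\vee(-1) \)
whenever \( 2 \alpha \notin \Phi \) and \( G \) is not a form of
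\( \mathbb{PGL}_2 \). For the standard Weyl elements of Chevalley groups
it is classical \cite[\S 3]{steinberg}. Wiedemann found the action of
\( w^2 \) on root subgroups for root graded groups of rank at least
\( 3 \) and of type \( \mathsf{A}_2 \)
\cite[propositions 5.4.15, 7.6.15, 9.5.13]{wiedemann}. The question for
general isotropic groups was raised by Gvozdevsky
\cite[remark 4.4]{gvozdevsky} and settled by Voronetsky
\cite[theorem 6]{weyl-ele}, whose proof is the only complete one known
to us. It passes to subgroups graded by \( \mathsf{A}_1 \) and computes
their Weyl elements for each Tits index, using matrices, Clifford
algebras, and a model of \( \mathsf{E}_7 \) built from the Albert
algebra. It also needs the normalizers of long root subgroups, which are
found from tables in rank \( 1 \) and taken from \cite{diophantine} in
higher rank.

We prove the same statement (theorem \ref{squares}) from textbook
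properties of Chevalley groups. First we show that \( w \) inverts a
cocharacter in the direction of \( \alpha^\vee \) (theorem
\ref{inverts}). Over a field this follows from the Bruhat decomposition,
and it lifts to local rings by one observation on root strings and
Nakayama's lemma. Then we conjugate \( w \) by this cocharacter so as to
invert each of its three factors, and compare the result with
\( w^{-1} \). The other results of \cite{weyl-ele}, such as the
existence and the explicit form of Weyl elements, are neither used nor
reproved.

Several ideas are borrowed. Keeping only generating sets of root
subgroups after a base change is a device from
\cite{kul-sta, diophantine}. The plan of controlling \( w \) by
non-degeneracy of the Lie bracket comes from \cite[\S 4]{weyl-ele}, and
our lemma \ref{bracket} takes the place of lemmas 2 and 3 there.
Rescaling the factors of a Weyl element by a torus is a known trick over
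fields, compare the treatment of the elements \( m(u) \) in
\cite[\S C.2]{cgp}. Finally, we construct the coroot by Steinberg's
formula \( h_\alpha(a) = w_\alpha(a)\, w_\alpha(1)^{-1} \)
\cite[\S 3]{steinberg}.

\section{Isotropic reductive groups}
\label{setting}

We recall the definitions needed to state the theorem, following
\cite[\S 2]{weyl-ele}. Consider a semisimple Chevalley--Demazure group
scheme with an irreducible root system \( \widetilde{\Phi} \), a split
maximal torus \( \widetilde{T} \), and an arbitrary weight lattice
\( \Lambda \). Denote its root subgroups by \( \widetilde{U}_\delta \),
its root elements by \( \widetilde{t}_\delta(c) \), and the
corresponding vectors of a Chevalley basis by \( e_\delta \). A Tits
index gives a surjection
\( u \colon \widetilde{\Phi} \cup \{0\} \to \Phi \cup \{0\} \). All we
use about \( u \) is that it extends to a linear map. Put
\[
  L = \langle \widetilde{T}, \widetilde{U}_\delta
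      \mid u(\delta) = 0 \rangle,
  \qquad
  U_\beta = \prod_{u(\delta) \in \{\beta, 2 \beta\}}
      \widetilde{U}_\delta.
\]
An \textit{isotropic reductive group scheme} is a group scheme \( G \)
over \( K \) with subgroups \( L \) and \( U_\beta \) that becomes
isomorphic to these data over an fppf extension \( K \subseteq K' \).
Such an isomorphism is called a \textit{splitting}.

The Lie algebra and the root subgroups of \( G \) carry the following
standard structures, obtained from the split case by descent
\cite[\S 2]{iso-elem}. There is a decomposition
\( \Lie(G) = \g_0 \oplus \bigoplus_{\beta \in \Phi} \g_\beta \), where
in a splitting \( \g_\beta \otimes_K K' \) has the basis \( e_\delta \),
\( u(\delta) = \beta \). Elements of \( U_\beta \) are written as
\( t_\beta(x) \), their parameters admit a scaling
\( x \mapsto x \cdot c \), and there is a homomorphism \( \pi_\beta \)
from \( U_\beta \) onto the vector group of \( \g_\beta \). Namely, if
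in a splitting
\[
  t_\beta(x)
  = \prod_{u(\delta) = \beta} \widetilde{t}_\delta(x_\delta)
    \prod_{u(\delta) = 2 \beta} \widetilde{t}_\delta(y_\delta),
\]
then \( x \cdot c \) has the coordinates \( c x_\delta \) and
\( c^2 y_\delta \), and
\( \pi_\beta(t_\beta(x)) = \sum x_\delta e_\delta \). For
\( 2 \beta \notin \Phi \) the parameters just form the module
\( \g_\beta \), and \( t_\beta \) is additive. The map
\( \pi_\beta \colon U_\beta(K) \to \g_\beta \) is always surjective,
since its scheme kernel is a vector group and so has only trivial
torsors over \( K \).

The \textit{coroot} of \( \alpha \in \Phi \) is the homomorphism
\( \alpha^\vee \colon \Gm \to G \) that in every splitting takes values
in \( \widetilde{T} \) and satisfies
\begin{equation}
  \label{coroot}
  \langle \delta, \alpha^\vee \rangle = n(u(\delta), \alpha)
  \quad \text{for all } \delta \in \widetilde{\Phi}.
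\end{equation}
A cocharacter of \( \widetilde{T} \) is determined by its pairings with
the roots, so there is at most one such homomorphism, and it is the one
used in \cite{weyl-ele}. We do not assume that it exists, as it will be
constructed from a Weyl element. By the description of the scaling,
\begin{equation}
  \label{action}
  \up{\alpha^\vee(c)}{t_\beta(x)}
  = t_\beta\bigl( x \cdot c^{n(\beta, \alpha)} \bigr).
\end{equation}

\section{Chevalley groups graded by a cocharacter}

In this section and the next one \( G \) is the Chevalley--Demazure
group scheme itself, over \( \Z \), and \( \g \) is its Lie algebra over
\( \Z \). Cocharacters of \( \widetilde{T} \) are written additively. A
cocharacter \( \mu \) gives a grading \( \g = \bigoplus_i \g^i \), and
we call \( \langle \delta, \mu \rangle \) the \textit{degree} of a root
\( \delta \). We use the following standard facts, see
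\cite[theorem 4.1.7 and \S 5.1]{conrad},
\cite[III, \S 0 and XXII, \S 5]{sga3}, and \cite[\S 3]{steinberg}.

\begin{enumerate}

\item[(F1)]
For \( m \geq 1 \) the product of all \( \widetilde{U}_\delta \) of
degree at least \( m \), taken in any order, maps isomorphically onto a
closed subgroup \( V_\mu^m \leq G \). The centralizer \( Z_\mu \) of
\( \mu \) is generated as an fppf sheaf by \( \widetilde{T} \) and the
root subgroups of degree \( 0 \), and
\( Q_\mu = V_\mu^1 \rtimes Z_\mu \) is a parabolic subgroup. The
multiplication \( V_{-\mu}^1 \times Z_\mu \times V_\mu^1 \to G \) is an
open embedding. In particular, \( Q_\mu \cap Q_{-\mu} = Z_\mu \).

\item[(F2)]
By the Chevalley commutator formula, the \textit{leading term}
\[
  \ell_m \Bigl( \prod \widetilde{t}_\delta(c_\delta) \Bigr)
  = \sum_{\langle \delta, \mu \rangle = m} c_\delta e_\delta
\]
identifies \( V_\mu^m / V_\mu^{m + 1} \) with the vector group of
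\( \g^m \), while \( Q_\mu \) normalizes \( V_\mu^m \) and acts on this
quotient linearly. For a point \( \gamma \) of \( V_\mu^m \) the
operator \( \Ad(\gamma) - 1 - \ad \ell_m(\gamma) \) raises degrees by
more than \( m \).

\item[(F3)]
If \( k \) is a field, then by the Bruhat decomposition every element of
\( G(k) \) lies in \( Q_{-\mu}(k)\, \sigma\, Q_\mu(k) \) for some
\( \sigma \in G(\Z) \) normalizing \( \widetilde{T} \).

\item[(F4)]
If \( J \) is an ideal of a ring \( R \) and \( J^2 = 0 \), then the
kernel of \( G(R) \to G(R / J) \) is the additive group
\( \g \otimes J \), and \( G(R) \) acts on it by \( \Ad \). Here
\( \widetilde{t}_\delta(c) \) corresponds to \( e_\delta \otimes c \)
for \( c \in J \).

\end{enumerate}

\begin{lemma}
\label{bracket}
Suppose that \( G \neq \mathbb{PGL}_2 \). Let \( J \) be an abelian
group and \( \xi \in \g^i \otimes J \) with \( i < 0 \). If
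\( [e_\varepsilon, \xi] = 0 \) for all roots \( \varepsilon \) of
positive degree, then \( \xi = 0 \).
\end{lemma}
\begin{proof}
For fixed \( \varepsilon \) the brackets
\( [e_\varepsilon, e_{-\delta}] \) have distinct weights. So, given a
root \( \delta \) of positive degree, it suffices to find
\( \varepsilon \) of positive degree such that
\( [e_\varepsilon, e_{-\delta}] \) belongs to a basis of \( \g \). For
\( \mathbb{SL}_2 \) take \( \varepsilon = \delta \).

Otherwise \( \widetilde{\Phi} \) is irreducible of rank at least
\( 2 \), so some root is neither proportional nor orthogonal to
\( \delta \). Its \( \delta \)-string
\( \varepsilon - r \delta, \ldots, \varepsilon \) has \( r \geq 1 \).
The opposite \( \delta \)-string ends with \( r \delta - \varepsilon \).
The two ends add up to \( r \delta \), so after exchanging the strings
if necessary, \( \varepsilon \) has positive degree. Since
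\( \varepsilon - \delta \) is a root and \( \varepsilon + \delta \) is
not, \( [e_\varepsilon, e_{-\delta}] = \pm e_{\varepsilon - \delta} \).
\end{proof}

\section{Transporters of spanning families}

We say that subsets \( X^m \subseteq V_\mu^m(R) \), \( m \geq 1 \), form
a \textit{\( \mu \)-spanning family} over a ring \( R \) if
\( \ell_m(X^m) \) generates the \( R \)-module \( \g^m \otimes R \) for
every \( m \). This property is preserved by base change and, by (F2),
by conjugation with elements of \( Q_\mu(R) \).

\begin{lemma}
\label{transporter}
Suppose that \( G \neq \mathbb{PGL}_2 \). Let \( (X^m) \) be a
\( \mu \)-spanning family over a local ring \( R \), and let
\( g \in G(R) \) satisfy \( \up{g}{X^m} \subseteq V_{-\mu}^m(R) \) for
all \( m \geq 1 \). Then \( g \in \sigma\, Q_\mu(R) \) for some
\( \sigma \in G(\Z) \) normalizing \( \widetilde{T} \) with
\( \up{\sigma}{\mu} = -\mu \).
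\end{lemma}
\begin{proof}
First let \( R \) be a field. Write \( g = q' \sigma q \) by (F3) and
put \( \lambda = - \up{\sigma^{-1}}{\mu} \). Since \( q' \) normalizes
\( V_{-\mu}^m \), the \( \mu \)-spanning family \( (\up{q}{X^m}) \)
satisfies
\[
  \up{q}{X^m} \subseteq V_\mu^m(R) \cap V_\lambda^m(R).
\]
Write an element \( \gamma \) of this intersection as a product of root
elements with \( \langle \delta, \lambda \rangle \geq m \), in the order
of increasing \( \langle \delta, \mu \rangle \). By uniqueness of the
decompositions in (F1), the factors with
\( \langle \delta, \mu \rangle < m \) are trivial. So the leading term
of \( \gamma \in V_\mu^m(R) \) involves only \( e_\delta \) with
\( \langle \delta, \lambda \rangle \geq m \). These leading terms span
\( \g^m \otimes R \), hence
\[
  \langle \delta, \lambda \rangle \geq \langle \delta, \mu \rangle
  \quad \text{whenever } \langle \delta, \mu \rangle > 0.
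\]
In particular,
\( |\langle \delta, \lambda \rangle| \geq
|\langle \delta, \mu \rangle| \) for all roots. The two sides have the
same sum over \( \widetilde{\Phi} \) because \( \sigma \) permutes the
roots. Thus all these inequalities are equalities and
\( \lambda = \mu \). It follows that \( \up{\sigma}{\mu} = -\mu \) and
\( \sigma^{-1} g = (\sigma^{-1} q' \sigma)\, q \in Q_\mu(R) \).

Now let \( R \) be local with the maximal ideal \( \mathfrak{m} \), and
take \( \sigma \) found over the residue field. Modulo
\( \mathfrak{m} \) the element \( \sigma^{-1} g \) lies in \( Q_\mu \),
and \( Q_\mu V_{-\mu}^1 \) is open in \( G \). Therefore
\[
  \sigma^{-1} g = q v,
  \qquad q \in Q_\mu(R),
  \qquad v = \prod_{\langle \delta, \mu \rangle < 0}
    \widetilde{t}_\delta(c_\delta),
  \qquad c_\delta \in \mathfrak{m}.
\]
The assumption on \( g \) becomes
\( \up{v}{X^m} \subseteq V_\mu^m(R) \). Let \( I \) be the ideal
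generated by the \( c_\delta \) and \( J = I / I^2 \). By (F4) the image
of \( v \) in \( G(R / I^2) \) is
\( \xi = \sum e_\delta \otimes c_\delta \in \g \otimes J \). For
\( \gamma \in X^m \) the commutator
\( v \gamma v^{-1} \gamma^{-1} \) lies in \( V_\mu^m(R) \), so its image
\( \xi - \Ad(\gamma)\, \xi \) has no components of degree less than
\( m \).

Suppose that \( \xi \neq 0 \), and let \( \xi_i \) be its non-zero
homogeneous component of the least degree \( i < 0 \). By (F2) the
component of \( \Ad(\gamma)\, \xi - \xi \) of degree \( i + m < m \) is
\( [\ell_m(\gamma), \xi_i] \), so this bracket vanishes. As the family
is spanning, \( \xi_i \) commutes with \( \g^m \) for all
\( m \geq 1 \), contrary to lemma \ref{bracket}. Hence \( \xi = 0 \),
that is, \( I = I^2 \). Since \( I \subseteq \mathfrak{m} \) is finitely
generated, Nakayama's lemma gives \( I = 0 \) and \( v = 1 \).
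\end{proof}

\section{Weyl elements}

We return to an isotropic reductive group scheme \( G \) over \( K \).
Fix a root \( \alpha \in \Phi \) and any splitting over \( K' \). Let
\( N \) be the index of \( \Z \widetilde{\Phi} \) in \( \Lambda \).
Since \( u \) is linear, there is a cocharacter \( \mu \) of
\( \widetilde{T} \) with
\[
  \langle \delta, \mu \rangle = N\, n(u(\delta), \alpha)
  \quad \text{for all } \delta \in \widetilde{\Phi}.
\]
Below we exclude the forms of \( \mathbb{PGL}_2 \). In other words,
\( \widetilde{\Phi} \) is not of type \( \mathsf{A}_1 \) or \( G \) is
simply connected, exactly as in \cite[theorem 6]{weyl-ele}.

\begin{theorem}
\label{inverts}
If \( G \) is not a form of \( \mathbb{PGL}_2 \), then every
\( \alpha \)-Weyl element \( w \in G(K) \) satisfies
\( \up{w}{\mu} = -\mu \) over \( K' \).
\end{theorem}
\begin{proof}
It suffices to check this over every localization \( R \) of \( K' \) at
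a prime ideal. For \( m \geq 1 \) let \( X_\pm^m \) be the union of the
images in \( G(R) \) of all \( U_\beta(K) \) with
\( N\, n(\beta, \alpha) = \pm m \). Then
\( X_\pm^m \subseteq V_{\pm \mu}^m(R) \), and on each \( U_\beta(K) \)
the leading term is given by the surjection
\( \pi_\beta \colon U_\beta(K) \to \g_\beta \). So \( (X_\pm^m) \) is a
\( (\pm \mu) \)-spanning family. Also \( \up{w}{X_\pm^m} = X_\mp^m \),
because \( n(s_\alpha(\beta), \alpha) = - n(\beta, \alpha) \).

Lemma \ref{transporter} applied to \( \mu \) and to \( -\mu \) gives
\( w \in \sigma\, Q_\mu(R) \cap \sigma'\, Q_{-\mu}(R) \), where both
\( \sigma \) and \( \sigma' \) invert \( \mu \). As
\( \sigma^{-1} \sigma' \in Z_\mu(R) \), we get
\( \sigma^{-1} w \in Q_\mu(R) \cap Q_{-\mu}(R) = Z_\mu(R) \). Hence
\( w \) inverts \( \mu \) too.
\end{proof}

\begin{theorem}
\label{squares}
Let \( G \) be an isotropic reductive group scheme over \( K \) other
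than a form of \( \mathbb{PGL}_2 \), and let \( \alpha \) be a root with
\( 2 \alpha \notin \Phi \). If \( w \in G(K) \) is an
\( \alpha \)-Weyl element, then the coroot \( \alpha^\vee \) exists and
\[
  w^2 = \alpha^\vee(-1).
\]
Consequently, for all \( \beta \in \Phi \),
\[
  \up{w^2}{t_\beta(x)}
  =
  \begin{cases}
    t_\beta(x), & n(\beta, \alpha) \text{ is even}, \\
    t_\beta(-x), & n(\beta, \alpha) \text{ is odd, }
      2 \beta \notin \Phi, \\
    t_\beta(x \cdot (-1)), & n(\beta, \alpha) \text{ is odd, }
      2 \beta \in \Phi.
  \end{cases}
\]
\end{theorem}
\begin{proof}
Write \( w = g_1 g_2 g_3 \) with \( g_1 = t_\alpha(x) \),
\( g_2 = t_{-\alpha}(y) \), \( g_3 = t_\alpha(z) \), and define a
morphism of \( K \)-schemes \( h \colon \Gm \to G \) by
\[
  h(a) = t_\alpha(a x)\, t_{-\alpha}(a^{-1} y)\, t_\alpha(a z)\, w^{-1}.
\]
The cocharacter \( \mu \) acts on \( U_{\pm \alpha} \) with the weight
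\( \pm 2 N \). So by theorem \ref{inverts}, for every unit \( c \) of a
\( K' \)-algebra,
\[
  h(c^{2 N}) = \mu(c)\, w\, \mu(c)^{-1} w^{-1} = \mu(c)^2.
\]
Fppf locally every unit has the form \( c^{2 N} \). Hence \( h \) is a
homomorphism, takes values in \( \widetilde{T} \), and satisfies
\eqref{coroot}. The splitting was arbitrary, so \( h = \alpha^\vee \).

Put \( s = \alpha^\vee(-1) \). The definition of \( h \) gives
\( s w = g_1^{-1} g_2^{-1} g_3^{-1} \), that is,
\( g_2^{-1} = g_1 s w g_3 \). Substituting this into
\( 1 = w\, g_3^{-1} g_2^{-1} g_1^{-1} \) we obtain
\[
  1 = \up{w}{(g_3^{-1} g_1)} \cdot (w s w) \cdot (g_3 g_1^{-1}).
\]
The first factor lies in \( U_{-\alpha}(K) \subseteq V_{-\mu}^1(K') \),
the second one centralizes \( \mu \) by theorem \ref{inverts}, and the
third one lies in \( U_\alpha(K) \subseteq V_\mu^1(K') \). By (F1) all
three are trivial in \( G(K') \), hence in \( G(K) \). Thus
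\( g_1 = g_3 \) and \( w^2 = s^{-1} = s \). The action on root subgroups
is \eqref{action} with \( c = -1 \).
\end{proof}

The examples at the end of \cite{weyl-ele} show that neither assumption
of theorem \ref{squares} can be dropped, and each of them is essential
at one point of the proof. In \( \mathbb{PGL}_2 \) the bracket
\( [e_\delta, e_{-\delta}] \) is twice a basis vector, so lemma
\ref{bracket} fails if \( J \) has \( 2 \)-torsion. If
\( 2 \alpha \in \Phi \), then \( t_\alpha(x \cdot (-1)) \) need not be
the inverse of \( t_\alpha(x) \).

\end{document}
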